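# The exact amount of negative probability in Bell experiments with arbitrary measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we calculate how much negative probability a joint distribution needs in order to reproduce a quantum experiment with any number of settings. For the pair probabilities of the Bell–Wigner experiment, the supremum of the necessary negative weight is $\pi^2/8$. Our main result concerns the $N$-particle states $\cos\beta\,|0\dots0\rangle+\sin\beta\,|1\dots1\rangle$. We show that the total weight $\sum|Q|$ needed to cover all local measurements, with any number of outcomes, is exactly
$$\sin 2\beta\;\frac{\pi^N\zeta(N)}{2(2^N+1)\zeta(2N)}$$
as soon as this number exceeds an absolute constant. This is also the largest violation of any Bell inequality by these states. For the Greenberger–Horne–Zeilinger (GHZ) state and projective measurements the formula holds for every $N\ge5$, and its inverse is the exact critical visibility under white noise.

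## I. Introduction

In this work we measure how far the probabilities of a Bell experiment are from Kolmogorov's axioms. Velozo and Nogales [1] solved the linear system that relates the joint probabilities of three variables $(Z_1,Z_2,Z_3)$ to the quantum probabilities of the pairs. They found negative entries whenever the Bell and Wigner inequalities are violated (see also [2]). They also observed that Bell's inequality survives for a signed quantity $Q$ if it is written in terms of $|Q|$. It is then natural to ask how large $\sum|Q|$ has to be when the experiment is not limited to three angles.

Signed joint distributions exist for all non-signalling probabilities [3], and their negativity bounds the violation of Bell inequalities [4]. By duality, the least $\sum|Q|$ equals the largest violation ratio of a general Bell inequality [5, 6]. Exact values for unlimited settings are rare. For the singlet, the bipartite correlations give $\sqrt2$ for coplanar settings [7] and the still unknown Grothendieck constant $K_G(3)$ for all directions [8]. It was recently shown that generalized measurements do not change the corresponding noise threshold [9].

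For the GHZ state, Żukowski's inequality gives the lower bound $\frac12(\pi/2)^N$ [10]. Designolle, Vértesi and Pokutta obtained computational bounds for three to ten particles [11]. Both works use only measurements in the equatorial plane. The upper bounds of Loubenets [6], which cover all measurements and any number of settings, grow like $2^N$. Here we close this gap. Our main contribution is the construction of joint distributions showing that neither non-equatorial directions nor generalized measurements cost more than the equatorial ones.

In Section II we fix the notation and state the results.

In Section III we extend the experiment of [1] to any number of apparatuses.

Sections IV and V are preparatory. They give hidden variables and a matching Bell inequality for equatorial measurements on $N$ particles.

In Section VI we construct the joint distribution for all projective measurements, and in Section VII for all generalized measurements.

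## II. Explanation of the experiment

There are $N$ stations. Each has a finite list of settings, and each setting has finitely many outcomes. An elementary event $w$ assigns an outcome to every setting of every station. For a real table $\mathcal T(a_1,\dots,a_N|x_1,\dots,x_N)$ we define the *cost*
$$\|\mathcal T\|=\min\Big\{\sum_w|Q(w)|\;:\;Q\text{ is real and its marginals are }\mathcal T\Big\}.$$
The cost is a norm on the tables for which such a $Q$ exists, and it does not increase under local random processing of the outcomes.

If $\mathcal T$ is normalized, then $\|\mathcal T\|=1+2\nu$, where $\nu$ is the least total negative weight. The tables of cost 1 are then those with a Kolmogorov joint distribution. They are the averages of products of local probabilities, and we call them *local*. From now on the settings $x_j$ are omitted, and $\prod$ and $\bigotimes$ run over the stations.

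We will use two elementary facts. First, suppose that every setting carries a real vector $o=(o_a)$, indexed by its outcomes. Then
$$\sum_a o_a=0,\quad\sum_a|o_a|\le1\quad\Longrightarrow\quad\Big\|\bigotimes o\Big\|\le1.\tag{1}$$
Indeed, each $o$ is half the difference of two probability vectors, and it suffices to expand the product.

Second, for outcomes $a_j=\pm1$, let $\mathcal C$ be the convex hull of the functions $\prod f_j(x_j)$ with $|f_j|\le1$. Write $[E]=2^{-N}a_1\cdots a_N\,E$. Then
$$E\in\mathcal C\quad\Longrightarrow\quad\|[E]\|\le1\ \text{ and }\ 2^{-N}+[E]\text{ is local}.\tag{2}$$
The first claim is (1) with $o_a=af/2$. For the second, station $j$ answers with mean $\pm f_j$, using shared signs that are uniform subject to having product 1.

The particles are in the state
$$|\psi\rangle=\cos\beta\,|0\dots0\rangle+\sin\beta\,|1\dots1\rangle,\qquad\kappa=\sin2\beta\in(0,1].$$
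The GHZ state has $\kappa=1$. A setting is a generalized measurement (POVM) $\{E_a\}$. This includes detectors with a no-detection outcome, as considered in [1]. The probabilities are
$$\mathcal P=\cos^2\!\beta\,\bigotimes q^0+\sin^2\!\beta\,\bigotimes q^1+\kappa\,\mathrm{Re}\bigotimes W,\qquad q^i_a=\langle i|E_a|i\rangle,\quad W_a=\langle1|E_a|0\rangle.\tag{3}$$
Positivity and completeness of the measurement give
$$\sum_aW_a=0,\qquad|W_a|^2\le q_a^0q_a^1,\qquad\sum_a|W_a|\le1.\tag{4}$$

Let $\Lambda$ be the supremum of $\|\mathcal P\|$ over all finite experiments, and $\Lambda_{\rm proj}$ the supremum over projective ones. With $p$ running over the odd primes, put
$$H=\prod_p(1+p^{-N}),\qquad K=\frac H2\Big(\frac\pi2\Big)^N=\frac{\pi^N\zeta(N)}{2(2^N+1)\zeta(2N)}.$$
We will prove the following three statements.

**(A)** For every $N\ge5$ and every $\beta$, we have $\kappa K\le\Lambda_{\rm proj}\le\Lambda\le\kappa K+1$.

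**(B)** Suppose that $\kappa(\pi/2)^N\ge25/2$, or that $N=5$ and $\kappa=1$. Then $\Lambda_{\rm proj}=\kappa K$. Moreover, the state $v|\psi\rangle\langle\psi|+(1-v)\,\mathbb 1/2^N$ is local for all projective measurements if and only if $v\le1/(\kappa K)$.

**(C)** If $\kappa(\pi/2)^N\ge e^{61}$, then $\Lambda=\kappa K$.

For the GHZ state, (B) applies to every $N\ge5$ and (C) to every $N\ge136$.

## III. Negative probabilities for pairs of apparatuses

We begin with the probabilities of [1], now for $m$ apparatuses instead of three. With $\varphi_j$ equal to twice the polarizer angle, they are
$$\mathcal P(Z_j=z_j,Z_k=z_k)=\tfrac14\big(1-z_jz_k\cos(\varphi_j-\varphi_k)\big),\qquad j\ne k.\tag{5}$$
Let $\nu$ be the least negative weight of a $Q$ on $\{-1,+1\}^m$ with these marginals.

We write $\mathrm{sq}(u)=\mathrm{sgn}\cos u$, with $\mathrm{sgn}\,0=1$, and $\chi(k)=(-1)^{(k-1)/2}$. Then
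$$\mathrm{sq}(u)=\frac4\pi\sum_{k\ \rm odd}\frac{\chi(k)}k\cos ku.\tag{6}$$
Here and below, "odd" means odd and positive.

Take a uniform angle $s$, and let $Q_-$ be the law of $Z_j=\mathrm{sq}(\varphi_j-s)$. Let $Q_+$ be the law under which, given $s$, the $Z_j$ are independent with means
$$\mathrm{sq}(\varphi_j-s)-\tfrac4\pi\cos(\varphi_j-s)\in[-1,1].$$
Subtracting the linear part of a sign function is an idea of Rietz [12].

Both laws have zero means. By (6), their pair correlations differ by $-\frac8{\pi^2}\cos(\varphi_j-\varphi_k)$. Hence
$$Q=2^{-m}+\tfrac{\pi^2}8(Q_+-Q_-)$$
has the marginals (5), and $\nu\le\pi^2/8$.

For the converse, take $\varphi_j=\pi j/m$ and $B=|\sum_jZ_je^{i\varphi_j}|^2$. The sum is longest when its terms lie in a half-plane, so $0\le B\le1/\sin^2(\pi/2m)$. On the other hand, (5) gives
$$\sum_wQ(w)B(w)=m-\sum_{j\ne k}\cos^2(\varphi_j-\varphi_k)=2m-\frac{m^2}2.$$
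Therefore $\nu\ge(m^2/2-2m)\sin^2(\pi/2m)$, which tends to $\pi^2/8$. We conclude that, over all $m$ and all angles,
$$\sup\nu=\frac{\pi^2}8.\tag{7}$$

## IV. Hidden variables

We now turn to $N$ stations. We recover a cosine by mixing square waves of different frequencies. This technique is due to Krivine [7], and Branciard and Gisin used a similar mixture for GHZ correlations [13].

Let $\mu$ be the Möbius function. Choose an odd $n$ with probability $\mu(n)^2n^{-N}/H$, so that $n=1$ has probability $1/H$. Then choose uniform angles $s_1,\dots,s_N$ subject to
$$e^{i(s_1+\dots+s_N)}=\mu(n)\chi(n)^N.$$
Given $n$, any $N-1$ of these angles are independent and uniform. We write $\mathbb E$ for the expected value and $\mathbb E_1$ for the expected value conditional on $n=1$. Each station has the variables
$$X(\varphi)=\mathrm{sq}(n\varphi-s),\qquad Y(\varphi)=\mathbf 1_{n=1}\,\tfrac4\pi\cos(\varphi-s),$$
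where $s$ is its own angle.

When a product of functions of $s_1,\dots,s_N$ is averaged, only the terms with the same harmonic at every station survive. With $\Phi=\sum_j\varphi_j$, equation (6) gives
$$\mathbb E\prod X(\varphi_j)=\frac1K\sum_{n,k\ \rm odd}\mu(n)\frac{\chi(nk)^N}{(nk)^N}\cos(nk\Phi)=\frac{\cos\Phi}K,$$
because $\sum_{n|l}\mu(n)=0$ for $l>1$. If some of the $X$ are replaced by $Y$, only the term $n=k=1$ remains, and the result is the same.

We call *response* a finite real combination of the $X(\varphi)$ and $Y(\varphi)$. Its *amplitude* is the same combination of the numbers $e^{i\varphi}$. By linearity, responses $f_j$ with amplitudes $\alpha_j$ satisfy
$$\mathbb E\prod f_j=\frac1K\,\mathrm{Re}\prod\alpha_j.\tag{8}$$
Taking $f=|\alpha|X(\arg\alpha)$, we obtain
$$|\alpha_j|\le1\text{ for all settings}\quad\Longrightarrow\quad\mathrm{Re}\prod\alpha_j\in K\mathcal C.\tag{9}$$

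## V. Bell inequality

### A. The inequality for functions

Let $N\ge5$, and let $f_1,\dots,f_N$ be measurable functions from the circle to $[-1,1]$. With $\lambda$ the Liouville function, define
$$\hat f(k)=\frac14\int_0^{2\pi}f(\varphi)e^{-ik\varphi}d\varphi,\qquad I=\sum_{k\ \rm odd}\lambda(k)\chi(k)^N\,\mathrm{Re}\prod\hat f_j(k).$$
The term $k=1$ is Żukowski's expression [10]. We have $|\hat f(k)|\le1$, and Parseval's identity gives $\sum_{k\ \rm odd}|\hat f(k)|^2\le\pi^2/8<1.24$.

We show that $I\le1/H$. Suppose instead that $I>1/H$. Since $H\le\sum_{k\ \rm odd}k^{-5}<1.01$, we then have $I>0.99$.

*One frequency dominates.* Put $R_k=\prod|\hat f_j(k)|$ and $u_k=R_k^{2/N}\le1$. The inequality of arithmetic and geometric means gives $\sum u_k<1.24$. Also $R_k\le u_k^{5/2}$.

Let $n$ maximize $u_k$. Then $0.99<1.24\,u_n^{3/2}$, so $u_n>0.86$. It follows that $\sum_{k\ne n}R_k\le0.38^{5/2}<0.09$, and so $R:=R_n>0.9$.

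*Comparison with square waves.* Write $\hat f_j(n)=(1-\varepsilon_j)e^{i\theta_j}$, with $0\le\varepsilon_j<0.1$. Put $u=n\varphi+\theta_j$, $S_j=\mathrm{sq}(u)$ and $d_j=f_j-S_j$. Then $\hat S_j(ln)=\chi(l)e^{il\theta_j}/l$ for odd $l$, and the other coefficients of $S_j$ vanish. Since $d_j\cos u\le0$, the value of $\hat d_j(n)$ gives
$$\frac14\int|d_j||\cos u|\,d\varphi=\varepsilon_j,\qquad\int d_j\sin u\,d\varphi=0.\tag{10}$$
For odd $l$ and $y=\pi/2-u$ we have
$$|e^{-ilu}+i\chi(l)\sin u|=|e^{ily}-\cos y|\le|e^{i(l-1)y}-1|+|\sin y|\le l\,|\cos u|.$$
With (10) this gives $|\hat d_j(ln)|\le l\varepsilon_j$. Therefore
$$|\hat d_j(k)\hat S_i(k)|\le\varepsilon_j\quad\text{for all }i,j,k.\tag{11}$$

Next let $D_j=\frac14\int|d_j|\le\pi$. Since $|d_j|\le2$, the first integral in (10) is smallest, for given $D_j$, when $|d_j|=2$ on the set where $|\cos u|$ is smallest. Thus $\varepsilon_j\ge4\sin^2(D_j/4)\ge2D_j^2/\pi^2$, and
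$$|\hat d_j(k)|^2\le D_j^2\le5\varepsilon_j.$$
Number the stations so that $\varepsilon_{N-1}$ and $\varepsilon_N$ are the two smallest. As $N\ge5$,
$$|\hat d_{N-1}(k)\hat d_N(k)|\le\tfrac52(\varepsilon_{N-1}+\varepsilon_N)\le\sum_j\varepsilon_j.\tag{12}$$

*The other frequencies.* We use the identity
$$\prod\hat f_j-\prod\hat S_j=\sum_{j<N}\hat d_j\prod_{i<j}\hat f_i\prod_{i>j}\hat S_i+\hat d_N\big(\hat S_{N-1}+\hat d_{N-1}\big)\prod_{i<N-1}\hat f_i.$$
In each product, two factors are bounded by (11) or (12). Each of the other $N-2\ge3$ factors has squared $\ell^2$ norm at most $1.24-0.81=0.43$ on the odd $k\ne n$. The modulus of their product therefore sums to at most $0.43^{3/2}<0.3$. Since $\sum\varepsilon_j\le-\ln R\le(1-R)/0.9$, we get
$$\sum_{k\ne n}\Big|\prod\hat f_j(k)-\prod\hat S_j(k)\Big|\le0.6\sum_j\varepsilon_j\le\tfrac23(1-R).$$

Define $\theta$ by $e^{i\theta}=\lambda(n)\chi(n)^Ne^{i\sum\theta_j}$. As $\lambda$ and $\chi$ are completely multiplicative,
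$$I\le R\cos\theta+\sum_{l\ge3,\ \rm odd}\frac{\lambda(l)}{l^N}\cos l\theta+\tfrac23(1-R).$$
The Euler product gives $\sum_{l\ \rm odd}\lambda(l)l^{-N}=1/H$. Using $1-\cos l\theta\le l^2(1-\cos\theta)$, we find
$$I-\frac1H\le-\frac{1-R}3-\Big(R-\sum_{l\ge3}l^{-3}\Big)(1-\cos\theta)\le0.$$
This is a contradiction. Replacing $f_1$ by $-f_1$ as well, we conclude that
$$|I|\le1/H.\tag{13}$$

### B. The inequality for a signed distribution

Let every station measure $\cos\varphi\,\sigma_x+\sin\varphi\,\sigma_y$ at $m\ge3$ equally spaced angles $\varphi=2\pi l/m$. An event $w$ defines step functions $f_j$, constant on the arcs of length $2\pi/m$ centered at these angles. Then $I(w)$ is a linear combination of products of one outcome from each station.

By (3), these products have expected values $\kappa\cos\Phi$. Hence every $Q$ with the quantum marginals satisfies
$$\frac1H\sum_w|Q(w)|\ \ge\ \sum_wQ(w)I(w)=\frac\kappa2\sum_{\substack{k\ \rm odd\\k\equiv\pm1\ (\mathrm{mod}\ m)}}\lambda(k)\chi(k)^N\Big(\frac{m\sin(\pi k/m)}{2k}\Big)^N.$$
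In this sum $|m\sin(\pi k/m)|\le\pi$. As $m\to\infty$, only $k=1$ contributes, and the right side tends to $\frac\kappa2(\pi/2)^N$. Thus
$$\Lambda_{\rm proj}\ge\kappa K.\tag{14}$$
White noise multiplies the expected values by $v$. So the noisy state is nonlocal when $v\kappa K>1$.

## VI. Projective measurements

Let each setting carry numbers $z$, $c\ge0$ and $\varphi$, with $z^2+c^2\le1$. Let $\xi$ be a random sign common to all stations, and put $\gamma=\mathbb E_\xi\,\xi^N$. We consider the table
$$\mathcal T=\mathbb E_\xi\prod\frac{1+\xi a_jz_j}2+\kappa\,[C],\qquad C=\Big(\prod c_j\Big)\cos\Phi.\tag{15}$$
For projective measurements with Bloch vectors $(c\cos\varphi,c\sin\varphi,z)$, the probabilities (3) have this form, with $\xi=+1$ with probability $\cos^2\beta$.

The second term of (15) can already cost $\kappa K$. The first term must therefore be produced with no additional weight. To do so, we lower the amplitudes $c$ on part of the sample space, use the room gained to bias the outcomes, and restore the amplitudes on the remaining part.

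### A. Lowering the amplitudes

Put $\tau(c)=(1-c)/(1+c)$. Suppose that, for a common number $A>1$, every setting has a $c'\in[0,c]$ with
$$\tau(c')\le A\,\tau(c).\tag{16}$$
Let $T$ be the affine function with $T(1)=\tau(c)$ and $T(A)=\tau(c')$. Both of its coefficients are nonnegative. Hence the rational function
$$\tilde c(y)=\frac{1-T(y)}{1+T(y)}$$
has modulus at most 1 for $\mathrm{Re}\,y\ge0$. It satisfies $\tilde c(1)=c$ and $\tilde c(A)=c'$.

We apply Poisson's formula for the half-plane to $\prod\tilde c_j$ at the points $1$ and $A$:
$$\prod c_j-\frac1A\prod c_j'=\frac1\pi\int_{\mathbb R}\Big(\frac1{1+y^2}-\frac1{A^2+y^2}\Big)\prod\tilde c_j(iy)\,dy.$$
The weight is positive, does not depend on the settings, and has total mass $1-1/A$. We multiply by $e^{i\Phi}$, take real parts and use (9). With $C'=(\prod c'_j)\cos\Phi$, we obtain
$$AC-C'\in(A-1)K\,\mathcal C.\tag{17}$$

### B. Biasing the outcomes

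For $h\in[0,1]$, let $J_h(u)$ be the indicator of the set of points within distance $\pi h/2$ of a zero of $\cos u$. It has period $\pi$ and mean $h$. Almost everywhere,
$$\tfrac12\,\mathrm{sq}(u+\pi h/2)+\tfrac12\,\mathrm{sq}(u-\pi h/2)=\mathrm{sq}(u)\big(1-J_h(u)\big).\tag{18}$$
We call *bias* a function $e=\pm tJ_h(\varphi-s)$, where the sign and the numbers $t,h\in[0,1]$ depend on the setting.

Given a bias, put $\ell=2t\sin^2(\pi h/4)\in[0,1]$ and $c'=\min(c,1-\ell)$. Define the response
$$f=\frac{c'}{1-\ell}\Big((1-t)X(\varphi)+\frac t2X\big(\varphi+\tfrac{\pi h}2\big)+\frac t2X\big(\varphi-\tfrac{\pi h}2\big)\Big),$$
with $f=0$ if $\ell=1$. Its amplitude is $c'e^{i\varphi}$, and $|f|\le1$. For $n=1$, equation (18) gives the stronger bound $|f|+|e|\le1$.

For $n=1$, the function $f$ has only odd harmonics in $s$, while $e$ has only even ones. Therefore
$$\mathbb E_1\prod(f_j+e_j)=\mathbb E_1\prod f_j+\mathbb E_1\prod e_j\ \in\ \mathcal C.\tag{19}$$

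We say that the bias has *price* $A>1$ if $\tau(1-\ell)\le A\tau(c)$ for all settings. In that case (16) holds. Separating the event $n=1$ in (8) gives
$$\frac HKC'-\mathbb E_1\prod f_j\in(H-1)\,\mathcal C.$$
Adding $H/K$ times (17), we find
$$\frac{AH}KC-\mathbb E_1\prod f_j\in(AH-1)\,\mathcal C.\tag{20}$$
Adding also (19), with either sign of $e_1$, we find
$$\frac{AH}KC\pm\mathbb E_1\prod e_j\in AH\,\mathcal C.\tag{21}$$

To estimate prices, write $\varrho=\sin^2(\pi h/4)$. Using $c\le\sqrt{1-z^2}$, we have
$$\tau(1-\ell)=\frac{t\varrho}{1-t\varrho}\le t\tan^2\frac{\pi h}4\le th^2,\qquad\tau(c)\ge\frac{z^2}{(1+\sqrt{1-z^2})^2}\ge\frac{z^2}{4-2z^2}\ge\frac{z^2}4.\tag{22}$$

### C. Marginal probabilities

For $r=0,1,2,\dots$, put $b_r=\frac23\,2^{-r}$. Let $e^{(r)}$ be the bias with the sign of $z$ and with
$$t=\max(b_r,|z|),\qquad h=|z|/t.$$
Its mean is $z$, and it equals the constant $z$ when $|z|\ge b_r$. Write $F_r=\mathbb E_1\prod e_j^{(r)}$.

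We first find the price of $e^{(0)}$. If $z=0$, then $\ell=0$ and there is nothing to check. Otherwise we use $1/\sin^2x\ge1/x^2+1/3$ and $th=|z|$:
$$\frac{\pi^2}{4t}\cdot\frac1{\tau(1-\ell)}\ge\frac4{z^2}-\frac{\pi^2}{4t}\Big(1-\frac1{3t}\Big)\ge\frac4{z^2}-\frac{3\pi^2}{16}\ge\frac4{z^2}-2\ge\frac1{\tau(c)}.$$
Since $t\ge2/3$, the bias $e^{(0)}$ has price $A_0=3\pi^2/8$.

Let $f$ be the response associated with $e^{(0)}$, and define the local table
$$\mathcal P_0=\mathbb E_\xi\,\mathbb E_1\prod\frac{1+a_j\big(f_j+\xi e_j^{(0)}\big)}2.$$
Any $N-1$ of the angles $s_j$ are independent, and $f_j$ has mean zero. Hence $\mathcal P_0$ and $\mathcal T$ have the same marginals on every proper subset of the stations. Only the correlation of all $N$ outcomes differs, and by (19),
$$\mathcal T-\mathcal P_0=\Big[\kappa C-\mathbb E_1\prod f_j+\gamma\Big(\prod z_j-F_0\Big)\Big].\tag{23}$$

### D. Joint probabilities

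If some $|z_j|\ge b_r$, the corresponding factor of $F_r$ is constant and the other factors are independent. Then $F_r=F_{r+1}=\prod z_j$. The same is true if some $z_j=0$. As the experiment is finite,
$$\prod z_j-F_0=\sum_{r\ge0}(F_{r+1}-F_r),$$
with finitely many nonzero terms. For the same reason,
$$F_{r+1}-F_r=b_r^N\Big(\mathbb E_1\prod\frac{\mathbf 1_{|z_j|<b_r}\,e_j^{(r+1)}}{b_r}-\mathbb E_1\prod\frac{\mathbf 1_{|z_j|<b_r}\,e_j^{(r)}}{b_r}\Big).\tag{24}$$
The factors in (24) are again biases. Those in the first product have $th^2\le2z^2/b_r^2$, and those in the second have $th^2\le z^2/b_r^2$. By (22), they have prices $8/b_r^2$ and $4/b_r^2$.

We now add (20), for $e^{(0)}$, to $|\gamma|b_r^N$ times (21), for each of the two products in (24) and each $r$. This gives
$$\frac{A_*H}KC-\mathbb E_1\prod f_j+\gamma\Big(\prod z_j-F_0\Big)\in(A_*H-1)\,\mathcal C,\qquad A_*=\frac{3\pi^2}8+12|\gamma|\sum_{r\ge0}b_r^{N-2}.$$
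Suppose that $\kappa\ge A_*H/K$, that is,
$$\kappa(\pi/2)^N\ge2A_*.\tag{25}$$
By (9), the remainder $(\kappa-A_*H/K)C$ belongs to $(\kappa K-A_*H)\mathcal C$. Then (23) becomes
$$\mathcal T=\mathcal P_0+(\kappa K-1)[E],\qquad E\in\mathcal C.\tag{26}$$

It remains to check (25). If $\kappa(\pi/2)^N\ge25/2$ with $\kappa\le1$, then $N\ge6$, and for every $\gamma$
$$A_*\le\frac{3\pi^2}8+12\cdot\frac{16}{81}\cdot\frac{16}{15}<\frac{25}4.$$
For the GHZ state with $N=5$ we have $\gamma=0$, and $(\pi/2)^5>9>3\pi^2/4$. So (25) holds in both cases.

By (2) and (26), $\|\mathcal T\|\le\kappa K$. Moreover, for $v=1/(\kappa K)$ the noisy table is
$$v\mathcal T+(1-v)2^{-N}=v\,\mathcal P_0+(1-v)\big(2^{-N}+[E]\big),$$
which is local. Smaller values of $v$ follow by adding noise. Together with Section V B, this proves **(B)**.

## VII. Generalized measurements

### A. A norm for the coherences

Let $W=(W_a)$ be a complex vector with zero sum. Consider responses $o_a$ with amplitudes $W_a$ and with $\sum_ao_a=0$. We define
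$$\|W\|_*=\inf_o\,\sup_{n,s}\sum_a|o_a|.$$
This function is convex and positively homogeneous. It is also invariant under $W\mapsto e^{i\theta}W$, since a common shift of the angles $\varphi$ amounts to a shift of $s$. By (1) and (8),
$$\|W\|_*\le1\text{ for all settings}\quad\Longrightarrow\quad\Big\|\mathrm{Re}\bigotimes W\Big\|\le K.\tag{27}$$
We will bound $\|W\|_*$, for $W\neq0$, in terms of
$$L=\sum_a|W_a|,\qquad M=\max_{\sigma_a=\pm1}\Big|\sum_a\sigma_aW_a\Big|.$$

Write $W_a=x_a+iy_a$ and $m_a=\mathrm{sgn}(x_ay_a)\min(|x_a|,|y_a|)$, so that
$$|x_a\pm y_a|=\max(|x_a|,|y_a|)\pm m_a.$$
Multiplying $W$ by $i$ reverses the sign of $\sum m_a$. By continuity we can therefore rotate $W$ so that $\sum m_a=0$. This is a planar version of Renner's choice of frame [14].

Divide the outcomes into a set $\mathcal X$ on which $|x_a|\ge|y_a|$ and a set $\mathcal Y$ on which $|y_a|\ge|x_a|$. Put
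$$L_x=\sum_{\mathcal X}|x_a|,\qquad L_y=\sum_{\mathcal Y}|y_a|,\qquad\Delta=L-L_x-L_y\ge0.$$
Multiplying by $i$ if necessary, we may assume $L_x\ge L_y$. Since $M\ge L_x$, we have $L-M\le\Delta+L_y$.

The choice $o_a=x_aX(0)+y_aX(\pi/2)$ has $\sum|o_a|=L_x+L_y$. Thus
$$\|W\|_*\le L-\Delta.\tag{28}$$
With (3), (4) and (27), this gives $\Lambda\le1+\kappa K$. Together with (14), it proves **(A)**.

For (C) we need a strict gain whenever $M<L$. We take $o_a=x_aG_1+y_aG_2$, with
$$G_1=\Big(1-\frac{L_y}{3L_x}\Big)X(0)+\frac{L_y}{3L_x}Y(0),\qquad G_2=\frac23X(\pi/2)+\frac13Y(\pi/2).$$
Since $X(\varphi)Y(\varphi)\ge0$, both $|G_1|$ and $|G_2|$ lie in $[2/3,4/3]$. Let $\epsilon=\mathrm{sgn}(G_1G_2)$. For $a\in\mathcal X$ we have
$$|o_a|=\big|\,|x_a||G_1|+\epsilon m_a|G_2|\,\big|\le|x_a||G_1|+\epsilon m_a|G_2|+24\big(|W_a|-|x_a|\big).$$
Indeed, if $|y_a|\le|x_a|/2$, the expression inside the modulus is nonnegative. Otherwise, removing the modulus loses at most $\frac83|y_a|$, and $|y_a|\le|x_a|\le9(|W_a|-|x_a|)$.

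The symmetric bound holds on $\mathcal Y$. Using $\sum_{\mathcal X}m_a=-\sum_{\mathcal Y}m_a$, we get
$$\sum_a|o_a|\le L_x|G_1|+L_y|G_2|+\frac23\sum_{\mathcal Y}|x_a|+24\Delta.$$
Since $|Y(0)|+|Y(\pi/2)|\le4\sqrt2/\pi$,
$$L_x|G_1|+L_y|G_2|\le L_x+L_y-\frac{L_y}3\Big(2-\frac{4\sqrt2}\pi\Big)\le L-\Delta-\frac{L_y}{16}.$$
On $\mathcal Y$ we have $x_a^2\le3|y_a|(|W_a|-|y_a|)$. The Cauchy–Schwarz inequality then gives
$$\frac23\sum_{\mathcal Y}|x_a|\le2\sqrt{L_y\Delta}\le\frac{L_y}{32}+32\Delta.$$
Hence $\|W\|_*\le L-L_y/32+55\Delta$.

We average this bound and (28), with weights $1/57$ and $56/57$. With $c_0=1/2000$, the result is $\|W\|_*\le L-c_0(L-M)$. For a measurement $L\le1$, and therefore
$$\|W\|_*\le1-c_0(1-M).\tag{29}$$

### B. Reduction to two outcomes

By (3), $\mathcal P$ is an average of the two tables $\bigotimes q+\kappa\,\mathrm{Re}\bigotimes W$, with $q=q^0$ and $q=q^1$. It suffices to bound the cost of each one. We omit the outcomes with $q_a=0$, for which $W_a=0$. By (4),
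$$\sum_a|W_a|^2/q_a\le1.$$

For each setting, choose signs $\sigma_a$ with $\sum_a\sigma_aW_a=Me^{i\varphi}$. They divide the outcomes into two groups, with probabilities $q_\pm=(1\pm z)/2$. If $W\ne0$, both probabilities are positive, and we define
$$V_a=\frac{q_a}{q_{\sigma_a}}\cdot\frac{\sigma_aMe^{i\varphi}}2,\qquad U=W-V.$$
If $W=0$, we take all $\sigma_a=+1$ and $V=U=0$. The conclusions below are then immediate for that setting.

On each group, $V_a/q_a$ is constant and $U$ has zero sum. Therefore
$$1\ge\sum_a\frac{|W_a|^2}{q_a}=\frac{M^2}{1-z^2}+\sum_a\frac{|U_a|^2}{q_a}.$$
It follows that
$$z^2+M^2\le1,\qquad\sum_a\frac{|U_a|^2}{q_a}\le1-M^2.\tag{30}$$

Take the table (15) with $\xi=1$, $c=M$ and a coefficient $\kappa'\le1$ in place of $\kappa$. Let each station replace its outcome $\sigma$ by an element $a$ of the group $\sigma$, chosen with the conditional probability $q_a/q_\sigma$. The resulting table is $\bigotimes q+\kappa'\,\mathrm{Re}\bigotimes V$. By Section VI,
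$$\kappa'(\pi/2)^N\ge25/2\quad\Longrightarrow\quad\Big\|\bigotimes q+\kappa'\,\mathrm{Re}\bigotimes V\Big\|\le\kappa'K.\tag{31}$$

### C. Return to the original measurement

We join $V$ to $W$ by the vectors $V+tU$, with complex $t$. To estimate their norms we may take $\varphi=0$. The responses
$$o_a=\mathrm{Re}(V_a+tU_a)\,X(0)+\mathrm{Im}(V_a+tU_a)\,X(\pi/2)$$
satisfy $|o_a|=\big||V_a|+u_a\big|$, where
$$u_a=\sigma_a\big(\mathrm{Re}(tU_a)+X(0)X(\pi/2)\,\mathrm{Im}(tU_a)\big).$$
We have $\sum u_a=0$ and $u_a^2\le2|t|^2|U_a|^2$. Also $\sum|V_a|=M$ and $|V_a|\ge q_aM/2$.

For $p>0$ we have $|p+u|\le p+u+u^2/(2p)$, and also $|p+u|\le p+|u|$. By (30), which in particular implies $\sum|U_a|\le1$, these two bounds give
$$\|V+tU\|_*\le M+\min\Big(\frac{2|t|^2(1-M^2)}M,\ \sqrt2\,|t|\Big).$$
Using the first term for $M\ge1/2$ and the second for $M<1/2$, we find
$$\|V+tU\|_*\le1\quad\text{for }|t|\le\tfrac13,\qquad\|V+tU\|_*\le1+23(1-M)\quad\text{for }|t|\le2.$$

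Put $r_0=c_0/24=1/48000$. If $|t-1|\le r_0$, then $t=(1-r_0)+r_0t'$ with $|t'|\le2$. By convexity and (29),
$$\|V+tU\|_*\le1-\big((1-r_0)c_0-23r_0\big)(1-M)\le1.$$
Let $\Omega$ be the convex hull of the discs $|t|\le1/3$ and $|t-1|\le r_0$. We have shown that $\|V+tU\|_*\le1$ on $\Omega$. This region is the same for every measurement and every $N$.

Let $\omega_0$ and $\omega_1$ be the harmonic measures on the boundary of $\Omega$, seen from $0$ and from $1$. Harnack's inequality [15] gives $|\nabla\ln g|\le2/d$ at the center of a disc of radius $d$ on which $g$ is positive and harmonic. At $x\in[0,1]$ we can take $d=(1-x)/3+xr_0$, and
$$\int_0^1\frac{2\,dx}{(1-x)/3+xr_0}=\frac{2\ln16000}{1/3-r_0}<58.1.$$
Applying this to the harmonic measure of each boundary set gives $\omega_1\ge\eta\,\omega_0$, with $\eta=e^{-58.1}$.

Every entry of $\bigotimes(V+tU)$ is a polynomial in $t$, so
$$\bigotimes W-\eta\bigotimes V=\int\bigotimes(V+tU)\;d(\omega_1-\eta\,\omega_0)(t).$$
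The measure on the right is positive and has mass $1-\eta$. By (27),
$$\Big\|\mathrm{Re}\bigotimes W-\eta\,\mathrm{Re}\bigotimes V\Big\|\le(1-\eta)K.$$
If $\kappa(\pi/2)^N\ge e^{61}$, then (31) applies with $\kappa'=\eta\kappa$, because $e^{2.9}>25/2$. Therefore
$$\Big\|\bigotimes q+\kappa\,\mathrm{Re}\bigotimes W\Big\|\le\eta\kappa K+(1-\eta)\kappa K=\kappa K.$$
Hence $\Lambda\le\kappa K$. Together with (14), this proves **(C)**.

## VIII. Conclusions

The negative probabilities found in [1] for three angles can be measured exactly when the number of settings is unlimited. For the pair probabilities (5), the supremum of the necessary negative weight is $\pi^2/8$. For the states $|\psi\rangle$ it is
$$\nu=\frac12\left(\sin2\beta\;\frac{\pi^N\zeta(N)}{2(2^N+1)\zeta(2N)}-1\right).$$
This holds over all projective measurements under the hypothesis of (B), and over all measurements under that of (C). In the latter range, no Bell inequality has a violation ratio larger than that of (13), whatever its settings, outcomes or marginal terms.

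We also obtained the exact critical visibility of the GHZ state under projective measurements, for every $N\ge5$. It is $1/K\approx0.20820$ for $N=5$ and $1/K\approx0.13295$ for $N=6$. These values lie slightly below the values $0.20872$ and $0.13422$ found in [11] with 18 and 16 equatorial settings.

Some lower bound on $\kappa K$ is necessary in (B) and (C), since the cost of a probability table is at least 1. We have not optimized the constant $e^{61}$. Below it, for $N\ge5$, statement (A) determines the negative weight for generalized measurements to within $1/2$. The exact values for $N\le4$, and the white-noise threshold for generalized measurements, are not determined here.

## References

[1] F. A. Velozo and J. A. C. Nogales, *Wigner and Bell inequalities relationships and Kolmogorov's axioms*, arXiv:2006.08066.

[2] P. Suppes and M. Zanotti, Synthese **48**, 191 (1981); A. Fine, Phys. Rev. Lett. **48**, 291 (1982).

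[3] S. Abramsky and A. Brandenburger, New J. Phys. **13**, 113036 (2011); S. W. Al-Safi and A. J. Short, Phys. Rev. Lett. **111**, 170403 (2013).

[4] B. Morris, L. J. Fiderer, B. Lang and D. Goldwater, *Witnessing Bell violations through probabilistic negativity*, arXiv:2105.01685.

[5] J. Degorre, M. Kaplan, S. Laplante and J. Roland, Quantum Inf. Comput. **11**, 649 (2011).

[6] E. R. Loubenets, J. Math. Phys. **53**, 022201 (2012), arXiv:1104.2289; see also arXiv:1108.0263.

[7] J.-L. Krivine, Adv. Math. **31**, 16 (1979).

[8] A. Acín, N. Gisin and B. Toner, Phys. Rev. A **73**, 062105 (2006).

[9] *Exact locality bound for two-qubit Werner states*, arXiv:2612.41286.

[10] M. Żukowski, Phys. Lett. A **177**, 290 (1993).

[11] S. Designolle, T. Vértesi and S. Pokutta, *Symmetric multipartite Bell inequalities via Frank-Wolfe algorithms*, arXiv:2310.20677.

[12] R. E. Rietz, Israel J. Math. **19**, 271 (1974).

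[13] C. Branciard and N. Gisin, Phys. Rev. Lett. **107**, 020401 (2011).

[14] M. J. Renner, Phys. Rev. Lett. **132**, 250202 (2024), arXiv:2309.12290; see also Y. Zhang and E. Chitambar, Phys. Rev. Lett. **132**, 250201 (2024).

[15] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).
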